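\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\begin{document}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Var{{\bf Var}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cV{{\mathcal V}}
\def\cE{{\mathcal E}}
\def\surv{{\rm Surv}}
\def\Cox{\hfill \Box}
\def\eps{\varepsilon}

\title{The possible survival regions for \\ chase-escape on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In chase-escape on a graph, a red prey spreads to empty
neighboring vertices at rate $\lambda$, while a blue predator spreads to
neighboring red vertices at rate $1$. On an infinite graph one asks whether
red can survive forever. On trees, survival is monotone in $\lambda$, and it
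has been an open problem whether this is so on graphs with cycles. We show
that it is not, and we determine exactly which sets of parameter values can
arise. A set $S\subseteq(0,\infty)$ is the survival region of some graph of
bounded degree if and only if it is a countable union of closed sets, is
bounded away from $0$, and contains $(1,\infty)$. Thus a prey that is faster
than the predator can escape on every such graph, whereas the rates at which
a slower prey can escape may form, for instance, a single point or a Cantor
set.
\end{abstract}

\section{Introduction} \label{sect:intro}

Chase-escape is a predator--prey model on a graph $\cG=(\cV,\cE)$ with a root
$o$. Each vertex is white, red or blue, and these colors stand for empty
space, prey and predator. A white vertex turns red at rate $\lambda>0$ times
its number of red neighbors, a red vertex turns blue at a rate equal to its
number of blue neighbors, and blue vertices stay blue. Initially $o$ is red,
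the rest of $\cV$ is white, and an extra blue vertex is attached to $o$. All
graphs in this paper are connected and have bounded degree.

We say that red {\em survives} if infinitely many vertices are red at some
time. Kordzakhia \cite{K} showed that on the $d$-ary tree the threshold for
survival is $2d-1-2\sqrt{d^2-d}$, so that a slow prey may well escape, and
Bordenave \cite{Bo} treated more general trees. Durrett, Junge and Tang
\cite{DJT} proved that the threshold on the ladder $\Z\times\{0,1\}$ is $1$.
The model has also been analyzed on complete graphs \cite{Ko} and on the
configuration model \cite{BHJR}, and simulations on $\Z^2$ point to a
threshold slightly below $\frac12$, see \cite{KGD}. To speak of {\em the}
threshold of a general graph, however, presupposes an affirmative answer to
the following.

\begin{question} \label{q:mono}
If red survives with positive probability at rate $\lambda$, must the same be
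true at every rate $\lambda'>\lambda$?
\end{question}

On a tree, a direct coupling shows that the answer is yes. The coupling
breaks down in the presence of cycles, since each vertex that red gains opens
new routes for blue. This difficulty is pointed out in \cite{DJT}, and it is
taken up by Bailey et al.\ \cite{Ba}, who prove monotonicity in $\lambda$ for
a more general model on half-lines, stars and complete graphs. As far as we
know, Question \ref{q:mono} has remained open.

We answer it in the negative, by describing all the ways in which survival
can depend on $\lambda$. For an infinite rooted graph $\cG$, let $\surv(\cG)$
denote the set of those $\lambda>0$ for which red survives with positive
probability.

\begin{theorem} \label{thm:main}
A set $S\subseteq(0,\infty)$ equals $\surv(\cG)$ for some infinite connected
rooted graph $\cG$ of bounded degree if and only if
\begin{description}
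\item{(a)} $S$ is a countable union of closed sets,
\item{(b)} $\inf S>0$, and
\item{(c)} $S\supseteq(1,\infty)$.
\end{description}
\end{theorem}

In particular, each of the following happens on some graph.
\begin{itemize}
\item Red can survive at $\lambda=\frac12$, but at no other $\lambda\leq1$.
\item Red can survive at every $\lambda\geq\frac1{10}$, with the sole
exception of $\lambda=\frac12$.
\item $\surv(\cG)\cap(0,1]$ is a Cantor set, or is the set of rationals in
$[\frac14,\frac34]$.
\end{itemize}

The main idea behind the examples comes from Deijfen and H\"aggstr\"om
\cite{DH}, who showed that coexistence in the two-type Richardson model need
not be monotone in the ratio of the rates. They let the two types race along
long paths linked by bridges. The crossing times are then nearly
deterministic, so the lengths can be tuned to a chosen parameter value, and
the race is repeated on rapidly growing scales. We follow this plan, but it
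meets an obstacle: for $\lambda\leq1$, red loses every sufficiently long race
along a path. We therefore place beside each bridge a large piece of graph
that red crosses far ahead of blue, in spite of its lower rate. (That red can
profit from blue being confined to its trail was exploited in \cite{DJT}, for
a variant of the model on an oriented lattice.) Red then enters the bridge
from the far end and meets the blue vertices left from its first attempt. The
faster red is, the sooner this happens, and the sooner blue gets across.

Failures of monotonicity on specially built graphs have also been found by
Candellero and Stauffer \cite{CS} for first passage percolation in a hostile
environment, and by Bethuelsen, Broman and Mod\'ee \cite{BBM} for the zombie
infection model. It is worth noting that, by \cite[Theorem 4.1]{DH}, a Cantor
set can never be a coexistence region in the Richardson model.

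The ``if'' part of Theorem \ref{thm:main} is proved in Sections
\ref{sect:basic} and \ref{sect:general}. The substance of the ``only if''
part is a positive result, Theorem \ref{thm:faster}, according to which a
faster prey can always escape. Our examples are far from transitive, and they
leave Question \ref{q:mono} open on $\Z^d$.

We close this introduction with the construction of the process that will be
used throughout. To each ordered pair $(x,y)$ of neighbors, assign two
exponential variables $X(x,y)$ and $Y(x,y)$ with mean $1$, all independent.
Write $R(x)$ and $B(x)$ for the times at which $x$ turns red and blue.
\begin{itemize}
\item[1.] We have $R(o)=0$ and $B(o)=L$. In the model described above, $L$ is
a further independent exponential variable with mean $1$, but we shall often
condition on its value.
\item[2.] At time $R(x)+X(x,y)/\lambda$, if $x$ is still red and $y$ is still
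white, then $x$ turns $y$ red.
\item[3.] At time $\max\{B(x),R(y)\}+Y(x,y)$, if $y$ is still red, then $x$
turns $y$ blue.
\end{itemize}
As the degrees are bounded, only finitely many changes occur in bounded time,
and by lack of memory the rates are the required ones. Note that
\begin{equation} \label{eq:blue}
\begin{array}{ll}
B(y)\leq B(x)+Y(x,y) & \mbox{if $x$ turns $y$ red,}\\
B(y)\geq B(x)+Y(x,y) & \mbox{if $x$ turns $y$ blue.}
\end{array}
\end{equation}
The {\em lead} at $x$ is defined as $B(x)-R(x)$ if $x$ ever turns red, and as
$0$ otherwise.

\section{Basic examples} \label{sect:basic}

Our basic examples are finite. A {\em block} is a finite graph with two
distinguished vertices, the entrance and the exit, and we run the process on
it from the entrance with a given lead $L$. Blocks are put in series by
identifying the exit of each with the entrance of the next. No color can
appear beyond such a junction before it has appeared at the junction itself.
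Hence later blocks do not influence earlier ones, and the leads at successive
junctions form a (time-inhomogeneous) Markov chain.

Fix $\lambda_0\in(0,1)$ for the rest of this section. Given constants
$\Delta<\infty$ and $c>0$ and a function $L_*:(0,1]\to(0,\infty)$, we say
that a set $A$ of rates is {\em separated} from a set $U$ if, for all
$\eps\in(0,1]$ and $M,M'\in(0,\infty)$, there is a block with degrees at most
$\Delta$ such that
\begin{description}
\item{(i)} for $\lambda\in A$ and $L\in[L_*(\eps),M]$, the lead at the exit
is at least $M'$ with probability at least $1-\eps$, and
\item{(ii)} for $\lambda\in U$ and $L\in(0,M]$, red fails to reach the exit
with probability at least $c$.
\end{description}

\begin{prop} \label{prop:filter}
There are $\Delta$, $c$ and $L_*$, depending only on $\lambda_0$, such that
every nonempty compact set $A\subseteq(\lambda_0,1]$ is separated
\begin{description}
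\item{(a)} from $(0,\lambda_0]$,
\item{(b)} from some open neighborhood of any given
$\lambda^*\in(\lambda_0,1)\setminus A$, and
\item{(c)} from $\{1\}$, provided that $1\notin A$.
\end{description}
\end{prop}

To prepare for the proof, consider the process on a single path
$x_0,\ldots,x_m$ with entrance $x_0$. Put $X_i=X(x_{i-1},x_i)$,
$Y_i=Y(x_{i-1},x_i)$ and $X_i'=X(x_i,x_{i-1})$. Having reached $x_k$, red
goes on to $x_{k+1}$ if and only if
\begin{equation} \label{eq:race}
L+\sum_{i=1}^kY_i-\lambda^{-1}\sum_{i=1}^{k+1}X_i>0 .
\end{equation}
Let $x_K$ be the last vertex that red reaches, and define
\[
\Phi_m(L)=\left\{
\begin{array}{ll}
L+\sum_{i=1}^m(Y_i-\lambda^{-1}X_i) & \mbox{if } K=m,\\[2mm]
\lambda^{-1}\sum_{i=K+2}^mX_i'+\sum_{i=K+1}^mY_i & \mbox{if } K<m.
\end{array}\right.
\]
The first line is the lead at $x_m$. The second line is the lead that $x_m$
would get if it were turned red from outside after $x_0,\ldots,x_K$ had all
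turned blue: red would run backwards to $x_{K+1}$, whereupon blue would
advance from $x_K$ to $x_m$.

We now build a block in which this is what happens. Let $\kappa$ and $D$ be
positive integers, to be chosen below. Take two rooted $D$-ary trees of depth
$N$, called the entrance tree and the exit tree, with roots $u$ and $v$.
Match the leaves of one tree with those of the other, and join each of the
$D^N$ pairs by a path of length $\ell=\kappa N$, called a {\em lane}. Finally
join $u$ to $v$ by a path $u=x_0,\ldots,x_m=v$, called the {\em bridge}. The
resulting block, with entrance $u$ and exit $v$, is denoted by $\cH(m,N)$.
Its degrees are at most $D+1$. In the next lemma, $X_i'$, $Y_i$ and
$\Phi_m(L)$ refer to the variables on the bridge.

\begin{lemma} \label{lem:bridge}
For all values of the parameters, the lead at the exit of $\cH(m,N)$ is at
most
\begin{equation} \label{eq:cap}
L+\sum_{i=1}^m(\lambda^{-1}X_i'+Y_i).
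\end{equation}
Furthermore, there are $\kappa$, $D$ and a function $\delta$ with
$\lim_{L\to\infty}\delta(L)=0$, all depending only on $\lambda_0$, such that
the following holds. Given $m$ and $M$, if $N$ is large enough, then for all
$\lambda\in[\lambda_0,1]$ and $L\in(0,M]$,
\[
\P\big(\mbox{the lead at the exit of $\cH(m,N)$ equals }\Phi_m(L)\big)
\geq1-\delta(L).
\]
\end{lemma}
{\bf Proof.} For (\ref{eq:cap}), we may assume that $R(v)<\infty$ and that
$v$ is still red at time $\sigma=R(v)+\lambda^{-1}\sum_{i=1}^mX_i'$. Up to
this time the blue vertices of the bridge form an initial segment of it. So
if $R(x_i)+X_i'/\lambda\leq\sigma$, then $x_{i-1}$ is not white at time
$R(x_i)+X_i'/\lambda$, whether $x_i$ is then red or blue. By induction from
$i=m$ downwards, no vertex of the bridge is white at time $\sigma$. Thus
$B(v)\leq\max\{\sigma,L\}+\sum_{i=1}^mY_i$, which gives (\ref{eq:cap}).

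For the second statement, set
\[
D=\left\lceil\frac{12}{\lambda_0}
\left(\frac{6\kappa}{\lambda_0}\right)^{\kappa}\right\rceil
\]
and fix $\kappa$ so large that
\begin{equation} \label{eq:kappa}
D\left(\frac{200e^2}{\lambda_0^2\kappa^2}\right)^{\kappa}<1 .
\end{equation}
Put $t=10N/\lambda_0$. The reason for this choice is that red needs only
small $X$-variables to cross a lane by time $t$, whereas blue needs small
variables of both kinds. There are enough lanes for the first but not for the
second. We make this precise by means of four events. Below, $o(1)$ refers to
$N\to\infty$ and is uniform in $\lambda\in[\lambda_0,1]$ and $L\leq M$. We
use that a sum of $j$ independent exponential variables with mean $1$ is at
most $s$ with probability at most $s^j/j!$.

Choose $T=T(m,M,\lambda_0)$ such that the event
\[
E_1=\Big\{M+\sum_{i=1}^m(\lambda_0^{-1}X_i'+Y_i)\leq T\Big\}
\]
has probability at least $1-\frac1{2M}$. Let $E_2$ be the event that
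$\sum_{i=1}^\ell X(y_{i-1},y_i)>T$ for every lane $y_0,\ldots,y_\ell$, where
lanes are listed from the entrance side. Then
$\P(E_2^c)\leq D^NT^\ell/\ell!=o(1)$. On $E_2$, since $\lambda\leq1$,
\begin{equation} \label{eq:nored}
\begin{array}{l}
\mbox{if red enters the exit tree by time $T$,}\\
\mbox{then it does so first at $v$, from the bridge.}
\end{array}
\end{equation}

Call a lane {\em bad} if $\sum_{i=1}^\ell Y(y_{i-1},y_i)\leq t$ and, for some
$j\in\{0,\ldots,\ell-1\}$,
\[
\sum_{i=1}^jX(y_{i-1},y_i)+\sum_{i=j+1}^{\ell-1}X(y_{i+1},y_i)\leq2t .
\]
Let $E_3$ be the event that no lane is bad. By (\ref{eq:kappa}),
\[
\P(E_3^c)\leq D^N\,\frac{t^\ell}{\ell!}\cdot
\frac{\ell(2t)^{\ell-1}}{(\ell-1)!}
\leq\ell^2D^N\left(\frac{2e^2t^2}{\ell^2}\right)^{\ell}=o(1).
\]
Suppose that blue first enters the exit tree through a lane, and does so by
time $t$. Then blue has traversed the whole lane from $y_0$. Moreover
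$y_1,\ldots,y_{\ell-1}$ have all turned red by time $t$, an initial segment
of them from $y_0$ and the remaining ones from $y_\ell$. As $\lambda\leq1$,
the lane is bad. Hence, on $E_3$,
\begin{equation} \label{eq:noblue}
\begin{array}{l}
\mbox{if blue enters the exit tree by time $t$,}\\
\mbox{then it does so first at $v$, from the bridge.}
\end{array}
\end{equation}

Each lane determines a route $u=z_0,\ldots,z_{2N+\ell}=v$ through the two
trees. Let $E_4$ be the event that for some route, the numbers
$s_i=\lambda_0^{-1}\sum_{j=1}^iX(z_{j-1},z_j)$ satisfy
\begin{equation} \label{eq:route}
s_{2N+\ell}\leq\frac t2\qquad\mbox{and}\qquad
s_{i+1}<L+\sum_{j=1}^iY(z_{j-1},z_j)\quad\mbox{for }0\leq i<N+\ell.
\end{equation}
To estimate $\P(E_4)$, let $\delta_0(L)$ be the probability that some path of
$k=k(L)$ steps from the root of a $D$-ary tree has $X$-sum exceeding
$\lambda_0(L-2)$. Here $k(L)$ is taken to be nondecreasing and to tend to
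$\infty$ so slowly that $\delta_0(L)\to0$. Assume that
$N\geq\max\{M,k(M)\}$. Put $a=1$ for edges of the entrance tree and
$a=1/\kappa$ for edges of lanes, direct these edges towards the exit tree,
and call such an edge {\em good} if $X\leq\lambda_0a$ and $Y\geq a$. This has
probability $(1-e^{-\lambda_0a})e^{-a}\geq\lambda_0a/6$.

Let $Z$ be the number of leaves of the entrance tree that are joined to level
$k$ by good edges. It is the size of generation $N-k$ in a branching process
with $D^k$ ancestors and binomial offspring of mean $\mu$, where
$2(6\kappa/\lambda_0)^\kappa\leq\mu\leq D$. Therefore $\E[Z]\geq\mu^N$ and
\[
\frac{\Var[Z]}{(\E[Z])^2}\leq\frac{D^{-k}}{\mu-1}\leq D^{-k},
\]
so that $\P(Z<\mu^N/2)\leq4D^{-k}$. Independently of this, each lane consists
entirely of good edges with probability at least
$(\lambda_0/6\kappa)^{\kappa N}$. Given $Z\geq\mu^N/2$, one of the $Z$ leaves
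is thus the start of such a lane, except with probability at most
$\exp(-2^{N-1})$. Select the first such lane in some fixed order. The
selection is independent of the variables in the exit tree, so with
probability $1-o(1)$ the last $N$ edges of its route have $X$-sum at most
$2N$. Suppose also that the first $k$ edges have $X$-sum at most
$\lambda_0(L-2)$. Then
\[
s_{2N+\ell}\leq M+N+\ell/\kappa+2N/\lambda_0\leq t/2,
\]
and the second part of (\ref{eq:route}) holds because
$X/\lambda_0\leq\min\{Y,1\}$ on good edges. Altogether, for large $N$ the
event $E=E_1\cap E_2\cap E_3\cap E_4$ has probability at least $1-\delta(L)$,
where
\[
\delta(L)=\delta_0(L)+4D^{-k(L)}+1/L .
\]

Assume now that $E$ occurs and that $N$ is so large that $T\leq t/2$. We
claim that $R(v)\leq t/2$. If not, then by (\ref{eq:noblue}) the exit tree is
free of blue up to time $t/2$. The rest of the block is a tree, so until then
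blue can reach the vertices of the route in (\ref{eq:route}) only along that
route. By (\ref{eq:blue}) and (\ref{eq:route}) we get $B(z_i)>s_{i+1}$ for
all $i<2N+\ell$. Induction now gives $R(z_i)\leq s_i$ for all $i$, and in
particular $R(v)\leq t/2$ after all.

Run on its own, the process on the bridge is over by time $T$, because of
$E_1$. By (\ref{eq:nored}) and (\ref{eq:noblue}), the rest of the block does
not disturb it up to that time. If $K=m$, the lead at $v$ is therefore
$\Phi_m(L)$. If $K<m$, then at time $T$ the vertices $x_0,\ldots,x_K$ are
blue and $x_{K+1},\ldots,x_m$ are white, and they remain so until $v$ turns
red, at a time in $(T,t/2]$. Since $R(v)+\Phi_m(L)\leq t/2+T\leq t$, we see
from (\ref{eq:noblue}) that $v$ is turned blue from the bridge, at time
$R(v)+\Phi_m(L)$. $\Cox$

\medskip\noindent
{\bf Proof of Proposition \ref{prop:filter}.} Take $\kappa$, $D$ and $\delta$
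from Lemma \ref{lem:bridge}, put $\Delta=2D+2$, and choose $L_*(\eps)$ so
that $\delta(L)\leq\eps/2$ for all $L\geq L_*(\eps)$. Let $c_0>0$ be the
probability that a Brownian motion with variance $2$ per unit time, started
at $2$, first hits $0$ during the time interval $(1,2)$. Set
\[
c=\min\big\{c_0/4,\ e^{-(D+1)L_*(1)}\big\}.
\]
Write $\gamma=\lambda^{-1}-1$. This is the mean loss of lead per edge of a
path, while $\gamma+2$ is the mean contribution per edge in the second line
of the definition of $\Phi_m$.

Let $\eps$, $M$ and $M'$ be given. Each of our blocks depends on a large
integer $n$. After $n$ has been chosen, we take $N$ so large that Lemma
\ref{lem:bridge} applies to every bridge in the block, for all leads up to
$\max\{M,3n/\lambda_0\}$. By Kolmogorov's inequality, all partial sums of the
$X_i$, $X_i'$ and $Y_i$ on a path of length $m$ are within $m^{3/4}$ of their
means, with probability tending to $1$ as $m\to\infty$. We work on these
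events. They do not involve $\lambda$ or $L$, so the error terms below, which
refer to $n\to\infty$, are uniform in these parameters.

Each block begins with $\cH(n,N)$. Its entrance has degree $D+1$, so if
$L\leq L_*(1)$ and $\lambda\leq1$, then red never leaves the entrance with
probability at least $c$. When checking (ii) we may thus assume that
$\delta(L)\leq\frac12$. On the first bridge, $K$ is at most its value for
$\lambda=1$ and $L=M$. The latter is bounded in probability as $n\to\infty$,
by (\ref{eq:race}) and the fact that a nondegenerate random walk with mean
zero is unbounded below. For $\lambda\in[\lambda_0,1]$, Lemma
\ref{lem:bridge} therefore shows that the lead at the exit of $\cH(n,N)$ is
\begin{equation} \label{eq:reset}
(\gamma+2)n+o(n)
\end{equation}
with probability at least $1-\delta(L)-o(1)$. If a second block of the form
$\cH(m,N)$ is entered with this lead, then the error probability in Lemma
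\ref{lem:bridge} is $o(1)$. We now treat the three cases in turn.

\medskip\noindent
{\em Case (a).} Pick $\lambda'\in(\lambda_0,\min A)$ and put
$y=(1+\lambda')/(1-\lambda')$. The block is $\cH(n,N)$ followed by a path of
length $\lceil yn\rceil$. The quantity
\[
\lambda(\gamma+2-\gamma y)=1+\lambda-y(1-\lambda)
\]
is strictly increasing in $\lambda$ and vanishes at $\lambda'$. So for
$\lambda\in A$, the lead (\ref{eq:reset}) carries red across the path, and a
lead of order $n$ remains. This gives (i) for large $n$. For
$\lambda\leq\lambda_0$, (\ref{eq:cap}) shows that $\lambda$ times the lead at
the start of the path is at most $(1+\lambda)n+o(n)$. By (\ref{eq:race}), it
would have to be at least $y(1-\lambda)n-o(n)$ for red to get across. This
gives (ii).

\medskip\noindent
{\em Case (b).} Put $\gamma^*=1/\lambda^*-1$, $y=1+2/\gamma^*$ and
$w=w(\lambda)=|1-\gamma/\gamma^*|$, so that $|\gamma+2-\gamma y|=2w$. Let
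$w_0=\min_Aw>0$ and $\eta=\lambda_0w_0$. The block consists of $\cH(n,N)$,
then $\cH(\lceil yn\rceil,N)$, and then a path of length
$\lceil\eta n\rceil$.

Suppose that the second part is entered with the lead (\ref{eq:reset}), and
let $L'$ be the lead at its exit. With probability $1-o(1)$, this is given by
$\Phi_{\lceil yn\rceil}$. If red crosses the bridge, then
$L'=(\gamma+2-\gamma y)n+o(n)$, and as $L'\geq0$ this means that
$L'=2wn+o(n)$. If it does not, then (\ref{eq:race}) yields
$\gamma K=(\gamma+2)n+o(n)$. Since $K\leq yn$, it follows that
$\gamma\geq1/y$ for large $n$, and that $(\gamma+2)/\gamma\leq y+o(1)$. Using
$L'\geq0$ again, we get
\[
L'=(\gamma+2)(yn-K)+o(n)=\frac{\gamma+2}{\gamma}\,2wn+o(n).
\]
In either case,
\begin{equation} \label{eq:notch}
2wn-o(n)\leq L'\leq2ywn+o(n).
\end{equation}
Crossing the final path uses up a lead of $\gamma\eta n+o(n)$. For
$\lambda\in A$ we have $\gamma\eta\leq w_0\leq w$, so red gets across with a
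lead of at least $w_0n-o(n)$, and (i) follows. The set
\[
U=\{\lambda\in(\lambda_0,1):\ \gamma>\gamma^*/2,\ 4yw<\gamma\eta\}
\]
is an open neighborhood of $\lambda^*$. For $\lambda\in U$, (\ref{eq:notch})
shows that $L'$ falls short of what is needed by at least
$\gamma^*\eta n/4-o(n)$. Hence red is stopped with probability at least
$\frac12-o(1)$, and (ii) follows.

\medskip\noindent
{\em Case (c).} The block consists of $\cH(n,N)$, then $\cH(n^2,N)$, and then
a path of length $n^2$. On $A$, the number $\gamma$ is bounded away from $0$.
With the lead (\ref{eq:reset}), red is then caught on the second bridge after
$o(n^2)$ steps. The lead becomes $(\gamma+2)n^2+o(n^2)$ at the exit of
$\cH(n^2,N)$, and $2n^2+o(n^2)$ at the end of the path. This gives (i).

For $\lambda=1$, the lead (\ref{eq:reset}) is $2n+o(n)$. Regard the second
bridge and the final path as a single path of length $2n^2$. By
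(\ref{eq:race}) and Donsker's theorem, the probability that red, run on this
path alone, crosses the first half but not the second tends to $c_0$. Outside
an event of probability $o(1)$, Lemma \ref{lem:bridge} shows that red is then
stopped in the block as well. So red is stopped with probability at least
$c_0/2-o(1)$, which gives (ii). $\Cox$

\section{General examples} \label{sect:general}

We now pass from finite to infinite graphs, and obtain the ``if'' part of
Theorem \ref{thm:main} for rates $\lambda\leq1$. Larger rates are taken care
of by Theorem \ref{thm:faster}.

\begin{theorem} \label{thm:construction}
Let $\lambda_1\in(0,1)$, and let $F\subseteq[\lambda_1,1]$ be a countable
union of closed sets. Then there is an infinite rooted graph $\cG$, with
degrees bounded by a constant depending only on $\lambda_1$, such that
$\surv(\cG)\cap(0,1]=F$.
\end{theorem}

The graph will be an infinite series of blocks from Proposition
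\ref{prop:filter}. As in the iterative construction in \cite{DH}, each block
is chosen after its predecessors, on a scale at which their details no longer
matter. The blocks must be listed so that a rate in $F$ is obstructed by only
finitely many of them, and every other rate by infinitely many.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:construction}.} We apply Proposition
\ref{prop:filter} with $\lambda_0=\lambda_1/2$. The first step is to find
pairs $(A_j,U_j)$, $j\geq1$, with $A_j$ separated from $U_j$, such that
\begin{equation} \label{eq:list}
\begin{array}{l}
\mbox{each $\lambda\in F$ lies in $A_j$ for all but finitely many $j$, and}\\
\mbox{each $\lambda\in(0,1]\setminus F$ lies in $U_j$ for infinitely many
$j$.}
\end{array}
\end{equation}
Write $F$ as an increasing union of compact sets $F_k$, $k\geq1$. Let
$O_k=(\lambda_0,1)\setminus F_k$, and let $d_k(\lambda)$ be the distance from
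$\lambda$ to $\R\setminus O_k$. For $\lambda^*\in O_k$, the compact set
\[
A_k(\lambda^*)=\{\lambda\in[\lambda_1,1]:\
|\lambda-\lambda^*|\geq d_k(\lambda^*)/2\}
\]
contains $F_k\cup\{1\}$, and it is separated from an open neighborhood
$U_k(\lambda^*)$ of $\lambda^*$. For each $k$, put the following pairs on the
list.
\begin{itemize}
\item For each $i\geq0$, finitely many pairs
$(A_k(\lambda^*),U_k(\lambda^*))$ with $\lambda^*$ in the compact set
$\{2^{-i-1}\leq d_k\leq2^{-i}\}$, chosen so that the $U_k(\lambda^*)$ cover
this set.
\item The pair $([\lambda_1,1],(0,\lambda_0])$.
\item If $1\notin F$, the pair $([\lambda_1,1-(1-\lambda_1)/k],\{1\})$.
\end{itemize}
For every $k$, the second members of these pairs cover $(0,1]\setminus F$,
and the second line of (\ref{eq:list}) follows. For the first line, let
$\lambda\in F$. If $\lambda\notin A_k(\lambda^*)$, then $\lambda\notin F_k$,
which leaves finitely many $k$, and $0<d_k(\lambda)<\frac32d_k(\lambda^*)$,
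which leaves finitely many $i$ for each $k$. Pairs of the second kind never
exclude $\lambda$, and only finitely many of the third kind do. This proves
(\ref{eq:list}).

Put $\eps_j=2^{-j-2}$ and choose $M_1>L_*(\eps_1)$. Given $M_j$, let $\cH_j$
be a block that separates $A_j$ from $U_j$ with $\eps=\eps_j$, $M=M_j$ and
$M'=L_*(\eps_{j+1})$. Let $W_j$ be the sum of $L$, which is now exponential,
and all the $Y$-variables of $\cH_1,\ldots,\cH_j$. Its law does not depend on
$\lambda$. Choose $M_{j+1}>L_*(\eps_{j+1})$ so large that
\begin{equation} \label{eq:M}
\P(M_j+W_j>M_{j+1})\leq\eps_j .
\end{equation}
Let $\cG$ consist of $\cH_1,\cH_2,\ldots$ in series, rooted at the entrance
of $\cH_1$. Its degrees are at most $2\Delta$. Write $L_j$ for the lead at
the exit of $\cH_j$, and set $L_0=W_0=L$. Applying (\ref{eq:blue}) along the
path by which red crosses $\cH_j$, we get
\begin{equation} \label{eq:growth}
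L_j\leq L_{j-1}+(W_j-W_{j-1}),\qquad\mbox{and hence}\qquad L_j\leq W_j .
\end{equation}

Suppose that $\lambda\in F$, and pick $j_0\geq1$ such that $\lambda\in A_j$
for all $j>j_0$. Let $I_j=[L_*(\eps_{j+1}),M_{j+1}]$. On the first $j_0$
blocks the process is a Markov chain with finitely many states. Given a
possible sequence of transitions in which the exit of $\cH_{j_0}$ turns red
and later blue, $L_{j_0}$ is a sum of independent exponential variables.
Hence $\P(L_{j_0}\in I_{j_0})>0$. For $j>j_0$, the variable $W_j-W_{j-1}$ is
independent of $L_0,\ldots,L_{j-1}$. So property (i), together with
(\ref{eq:M}) and (\ref{eq:growth}), gives
\[
\P(L_j\in I_j\,|\,L_0,\ldots,L_{j-1})\geq1-2\eps_j
\qquad\mbox{on }\{L_{j-1}\in I_{j-1}\}.
\]
Since $\prod_j(1-2\eps_j)>0$, red survives with positive probability.

Suppose instead that $\lambda\in(0,1]\setminus F$. The probability $p_j$ that
red reaches the exit of $\cH_j$ decreases to the survival probability $p$.
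For each of the infinitely many $j\geq2$ with $\lambda\in U_j$, property (ii)
gives
\[
p_j\leq(1-c)p_{j-1}+\P(L_{j-1}>M_j)\leq(1-c)p_{j-1}+\eps_{j-1}.
\]
Thus $p\leq(1-c)p$, and $p=0$. $\Cox$

\section{A positive result} \label{sect:positive}

It remains to see why nothing similar can be arranged for $\lambda>1$. On a
tree, a faster prey can simply run along a fixed ray, and on $\Z^d$ one may
appeal to the shape theorem. A general graph has no shape theorem, and blue
may use the surrounding edges to overtake red on a fixed ray. We let red
follow a path of minimal passage time instead.

\begin{theorem} \label{thm:faster}
For every $\lambda>1$ there is a constant $p(\lambda)>0$ such that, on any
connected rooted graph of bounded degree, each vertex turns red with
probability at least $p(\lambda)$. If the graph is infinite, then red
survives with probability at least $p(\lambda)$.
\end{theorem}

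Let $T_X(x)$ be the smallest sum of $X$-variables along a directed path from
$o$ to $x$, and let $S^X_t=\{x:T_X(x)\leq t\}$. Define $T_Y$ and $S^Y_t$ in
the same way. Then $S^X$ and $S^Y$ are independent copies of the one-type
Richardson model, that is, of the Markov chain on finite sets which adds a
vertex at a rate equal to its number of neighbors in the current set.

\begin{lemma} \label{lem:level}
For every $r>1$ there is a constant $C=C(r)$ with the following property. Let
$z\in\cV$, and let $b:\cV\to[0,\infty)$ be a function such that each
$x\neq z$ has a neighbor $y$ with $b(y)<b(x)$. Then, for all $s>0$,
\[
\P\Big(z\notin S^X_{r^2s}\ \mbox{ and }\
\min_{S^Y_s}b\leq\min_{S^X_{r^2s}}b\Big)\leq\frac Cs .
\]
\end{lemma}
{\bf Proof.} Let $\tau$ be the time at which $S^X$ first meets a given
nonempty set of vertices. We shall use the inequality
\begin{equation} \label{eq:aldous}
\Var[\tau]\leq\E[\tau]
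\end{equation}
of Aldous \cite{A}, whose short proof we recall. Let $h(Q)<\infty$ be the
mean of $\tau$ when the growth starts from the finite set $Q\ni o$. If $y$ is
adjacent to $Q$, then $0\leq h(Q)-h(Q\cup\{y\})\leq1$, because $h$ is
decreasing and the mean waiting time for $y$ is at most $1$. The process
$t\wedge\tau+h(S^X_{t\wedge\tau})$ is a martingale running from $\E[\tau]$ to
$\tau$. Before time $\tau$, the possible decrements of $h$, weighted by their
rates, sum to $1$, and so their squares sum to at most $1$. The predictable
quadratic variation of the martingale is therefore at most $\tau$, which
proves (\ref{eq:aldous}).

Apply Chebyshev's inequality to $\P(\tau>rs)$ if $\E[\tau]\leq\sqrt r\,s$,
and to $\P(\tau\leq s)$ otherwise. This yields a constant $C_1=C_1(r)$ such
that
\begin{equation} \label{eq:sharp}
\min\{\P(\tau\leq s),\ \P(\tau>rs)\}\leq C_1/s .
\end{equation}
We may assume that $s>2C_1$. Put $Z_t=\min_{S^X_t}b$, and let $q$ be the
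smallest number with $\P(Z_s\leq q)\geq2C_1/s$. Then
\begin{equation} \label{eq:quantile}
\P\Big(\min_{S^Y_s}b<q\Big)=\P(Z_s<q)\leq2C_1/s,
\end{equation}
while (\ref{eq:sharp}), for the set $\{b\leq q\}$, gives
$\P(Z_{rs}>q)\leq C_1/s$. As long as $z\notin S^X_t$, the assumption on $b$
ensures that $Z_t$ jumps downwards at rate at least $1$. Hence
\begin{equation} \label{eq:beyond}
\P\big(z\notin S^X_{r^2s},\ Z_{r^2s}\geq q\big)\leq C_1/s+e^{-(r^2-r)s}.
\end{equation}
The lemma follows on adding (\ref{eq:quantile}) and (\ref{eq:beyond}). $\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:faster}.} Put $r=\lambda^{1/3}$. Fix
$z\in\cV$, and let $\pi$ be the almost surely unique path from $o$ to $z$
whose $X$-sum is $T_X(z)$. When $z\notin S^X_t$, let $\pi_t$ be the part of
$\pi$ that begins at its last vertex in $S^X_t$. We claim that
\begin{equation} \label{eq:ahead}
\P\big(z\notin S^X_t\ \mbox{ and $\pi_t$ meets }S^Y_{t/r^2}\big)
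\leq\frac{Cr^2}{t}\qquad\mbox{for all }t>0.
\end{equation}
To see this, fix $t$ and define new variables by
\[
\tilde X(x,y)=\left\{
\begin{array}{ll}
X(x,y) & \mbox{if }x\notin S^X_t,\\
T_X(x)+X(x,y)-t & \mbox{if }x\in S^X_t,\ y\notin S^X_t,
\end{array}\right.
\]
using fresh independent exponential variables when $x,y\in S^X_t$. By lack of
memory, the $\tilde X(x,y)$ are independent exponential variables with mean
$1$, and they are independent of $S^X_t$ and of the $Y$-variables. Let $b(x)$
be the $\tilde X$-passage time from $x$ to $z$. Almost surely, $b$ satisfies
the assumption in Lemma \ref{lem:level}.

Suppose that $z\notin S^X_t$. By considering the last vertex in $S^X_t$, we
see that every path from $S^X_t$ to $z$ has $\tilde X$-sum at least
$T_X(z)-t$, and that $\pi_t$ attains this value. So $b(x)\leq\min_{S^X_t}b$
for every vertex $x$ of $\pi_t$. Now (\ref{eq:ahead}) follows by conditioning
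on $b$ and applying Lemma \ref{lem:level} with $s=t/r^2$.

Let $t_k=r^kt_0$, where $t_0=t_0(\lambda)$ is so large that
$\sum_{k\geq0}Cr^2/t_k\leq\frac12$. With probability at least
$p(\lambda)=\frac12e^{-t_0}$, we have $L>t_0$ and the event in
(\ref{eq:ahead}) fails for all of $t_0,t_1,\ldots$. We show that, in this
case, every step $(x,y)$ of $\pi$ satisfies
\begin{equation} \label{eq:safe}
T_X(y)/\lambda<L+T_Y(x)\leq B(x).
\end{equation}
The second inequality comes from (\ref{eq:blue}), and the first is clear if
$T_X(y)\leq t_0$. Otherwise $t_k<T_X(y)\leq t_{k+1}$ for some $k$. Then
$z\notin S^X_{t_k}$ and $x$ lies on $\pi_{t_k}$, so that
\[
T_Y(x)>t_k/r^2=t_{k+1}/\lambda\geq T_X(y)/\lambda .
\]
This proves (\ref{eq:safe}). Induction along $\pi$ now gives
$R(y)\leq T_X(y)/\lambda$ for all its vertices $y$, and so $z$ turns red. If
$\cV$ is infinite, Fatou's lemma shows that infinitely many vertices turn red
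with probability at least $p(\lambda)$. $\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}.} If $S$ satisfies (a)--(c), apply
Theorem \ref{thm:construction} with $F=S\cap(0,1]$ and
$\lambda_1=\frac12\inf S$. By Theorem \ref{thm:faster}, the resulting graph
has $\surv(\cG)=S$.

Conversely, let $\cG$ be an infinite graph with degrees at most $d$. Theorem
\ref{thm:faster} gives (c). For (a), note that the event that at least $n$
vertices turn red is decided by the first $2n$ transitions, for which there
are finitely many possibilities. Its probability is therefore continuous in
$\lambda$. The survival probability $\theta(\lambda)$ is the decreasing limit
of these functions, so it is upper semicontinuous, and $\surv(\cG)$ is the
union of the closed sets $\{\lambda:\theta(\lambda)\geq1/k\}$, $k\geq1$.

Finally, (b) follows from the standard first moment bound, which is familiar
from the case of trees \cite{K,DJT}. If red survives, then for each $n$ it is
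passed on along some self-avoiding path of $n$ steps from $o$. By
(\ref{eq:blue}), the variables on this path satisfy
\[
L+\sum_{i=1}^{n-1}Y_i-\lambda^{-1}\sum_{i=1}^nX_i>0 .
\]
We have $\E[e^{L/2}]=\E[e^{Y_i/2}]=2$ and
$\E[e^{-X_i/(2\lambda)}]\leq2\lambda$, so for a given path this has
probability at most $(4\lambda)^n$. There are at most $d^n$ paths, and hence
$\inf\surv(\cG)\geq\frac1{4d}$. $\Cox$

\end{document}
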